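# Threshold law for correlated electron escape in a static electric field: stable modes, nonlinear dynamics and tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simultaneous escape of $N$ electrons from an ion in a static electric field, at an energy $\varepsilon$ above the saddle that controls the process. The accepted threshold law $\sigma\sim\varepsilon^\alpha$, with $\alpha$ a ratio of Lyapunov exponents, rests on a harmonic approximation and leaves out the energy of the stable modes. We determine the asymptotic flux, including its prefactor, for the full classical Coulomb dynamics. For a continuous phase space density every stable mode raises the exponent by one. Two electrons with zero angular momentum along the field thus obey $\sigma\sim\varepsilon^{\alpha+3}$, and for an ion of charge $Z=2$ the exponent is 4.292 rather than 1.292. The exponent $\alpha$ belongs to a single vibrational channel. For the harmonic saddle we also obtain a quantum law that is valid through the threshold and joins the classical one above it.

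---

Close to the threshold for the break-up of an atom, only a thin bundle of trajectories lets two electrons leave together. Wannier [1] related the width of this bundle to the instability of the symmetric configuration and found a power law with a non-integer exponent. Eckhardt and Sacha [2] carried the idea over to a static electric field, which creates a saddle with two unstable directions at a finite distance from the nucleus. Their result is $\sigma\propto\varepsilon^\alpha$ with $\alpha=\nu/\mu$, where $\mu$ and $\nu$ are the Lyapunov exponents along and across the reaction coordinate. They extended it to as many as eight electrons, with $\nu$ replaced by a sum over the transverse instabilities [3] (see also [4]). The one numerical test known to us confirmed the law in a model with a single coordinate per electron [5].

The phase space geometry of such saddles has since been worked out in detail [6–8], and the semiclassical passage over a maximum of a potential is understood [9,10]. To our knowledge, however, the threshold law has remained in its original form. It has not been derived beyond the harmonic approximation, and it has no version that includes tunneling. It also assumes that the stable modes do not affect the exponent, a point that cannot be tested in the model of [5], which has none. At an ordinary saddle with one unstable direction each stable mode contributes a power of $\varepsilon$ to the flux [11]. We prove here that it does so in the present problem too, with all nonlinear terms retained, and then derive the quantum counterpart for the harmonic saddle.

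In atomic units the Hamiltonian is

$$H=\sum_{i=1}^N\left(\frac{\mathbf p_i^2}{2}-\frac{Z}{|\mathbf r_i|}-Fz_i\right)+\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|}.\tag{1}$$

Electrons placed on a regular ring around the field axis, at distance $R$ from the nucleus and polar angle $\theta$, form an invariant subspace [2,3]. Each of them moves in the potential $-Z/R+c_N/(R\sin\theta)-FR\cos\theta$, where $c_N=\frac14\sum_{j=1}^{N-1}1/\sin\psi_j$ and $\psi_j=\pi j/N$. For $Z>c_N$ there is a saddle at

$$\sin^3\theta_s=c_N/Z,\qquad FR_s^2=Z\cos\theta_s .\tag{2}$$

We denote its energy by $V_s$ and put $\varepsilon=E-V_s$.

The stability problem separates into Fourier modes $m$ around the ring. For radial, azimuthal and axial displacements, and in units of $Z/R_s^3$, minus the Hessian is

$$\begin{pmatrix}S_3+S_1-3\cos^2\theta_s&-iS_2&3\sin\theta_s\cos\theta_s\\ iS_2&S_1-2S_3&0\\ 3\sin\theta_s\cos\theta_s&0&S_3+3\cos^2\theta_s-1\end{pmatrix},\tag{3}$$

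where

$$S_{1}=\sum_j\frac{\sin^2m\psi_j}{4c_N\sin\psi_j},\quad S_2=\sum_j\frac{\sin2m\psi_j\cos\psi_j}{8c_N\sin^2\psi_j},\quad S_{3}=\sum_j\frac{\sin^2m\psi_j}{4c_N\sin^3\psi_j}.$$

The block $m=0$ contains the overall rotation, one stable mode, and the reaction coordinate $x$, for which

$$\mu^2=\tfrac12\left(\sqrt{1+24\cos^2\theta_s}-1\right).\tag{4}$$

For $m\ne0$ the radial and axial diagonal entries are larger, so the top eigenvalue exceeds $\mu^2$. The azimuthal entry is negative. If the axial entry is positive and the Schur complement of these two entries is negative, the block has no further positive or zero eigenvalue.

For $m=\pm1$ one has $S_3=1$ and $|S_2|=1-S_1$, and the complement is $S_1-2+(1-S_1)^2/(2-S_1)<0$. For $m=\pm2$ it equals $-0.55$ if $Z=N=4$ and $-0.14$ if $Z=N=5$. Hence for $N=2,3$ with any $Z>c_N$, and for $Z=N=4,5$, there are $k=N$ unstable modes, in agreement with [3], and $s=2N-1$ stable ones. The reaction coordinate is the slowest unstable mode. For two electrons

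$$\nu^2=1+\sqrt{1+3\cos^2\theta_s},\qquad \omega_1^2=\mu^2+1,\qquad\omega_2^2=\nu^2-2,\qquad\omega_3^2=1,\tag{5}$$

where the $\omega_i$ are the stable frequencies.

Before counting the trajectories that cross the saddle, we check that they ionize. Consider the outgoing separatrix in the ring subspace. The unstable eigenvector increases both the radius and the height of the ring. The force on the radius is proportional to $c_N-Z\sin^3\theta$, so the orbit starts with $R>R_s$, $\dot R>0$ and $\theta<\theta_s$. While these inequalities hold,

$$R^2\ddot R\ge FR^2\cos\theta+c_N/\sin\theta-Z>0 .$$

Moreover, the function

$$W=\tfrac12R^3\dot\theta^2+c_N\left(\frac1{\sin\theta}-\frac1{\sin\theta_s}\right)-FR^2(\cos\theta-\cos\theta_s)\tag{6}$$

obeys $\dot W=-\dot R\,[\frac12R^2\dot\theta^2+2FR(\cos\theta-\cos\theta_s)]<0$. It vanishes at the saddle and is therefore negative afterwards. A return to $\theta=\theta_s$ would require $W\ge0$. The inequalities thus persist, and the ring moves to $z=\infty$.

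This escape is stable in the full phase space. Let $\bar v$ be the mean axial velocity, $U$ the sum of the repulsion and the kinetic energy relative to the centre of mass, and $z_-=\min_i z_i>0$. The quantity $Y=\bar v-\sqrt{2U}$ is a lower bound for every $\dot z_i$. Only the nuclear forces, each at most $Z/z_-^2$, change $U$, so the Cauchy–Schwarz inequality gives

$$\dot Y\ge F-(1+\sqrt N)Z/z_-^2 .\tag{7}$$

The open set $Y>0$, $z_->[2(1+\sqrt N)Z/F]^{1/2}$ is therefore forward invariant, and in it all electrons go to infinity. By (7) the separatrix enters this set. So does every trajectory that starts close enough to a given point of the separatrix.

We now turn to the flux. The argument applies to any nondegenerate saddle with $k\ge2$ Lyapunov exponents $\lambda_1=\mu$ and $\lambda_j=\nu_j>\mu$. We write

$$\Lambda=\mathrm{diag}(\lambda_j),\qquad \alpha=\sum_{j=2}^k\nu_j/\mu .$$

For the unstable normal modes we use $\xi_j,\eta_j=(p_j\pm\lambda_jq_j)/\sqrt{2\lambda_j}$. After elimination of the cyclic angle around the field axis,

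$$H-V_s=\eta\cdot\Lambda\xi+Q(w)+\text{higher orders}.\tag{8}$$

If the angular momentum $\ell$ along the field vanishes, as in [2], then $w$ collects the $d=2s$ coordinates and momenta of the stable modes and $Q$ is their energy. If $\ell$ is distributed, it is a further component of $w$ with $\dot\ell=0$. Then $d=2s+1$ and $Q$ includes $\ell^2/2I$, with $I$ the moment of inertia. In both cases $Q$ is positive definite, and we use the norm $|w|^2=Q(w)$.

The outcome can be anticipated from (8). A passage of duration $T$ requires the energy $E_x\sim e^{-\mu T}$ in the reaction coordinate and a transverse alignment of measure $e^{-\alpha\mu T}\sim E_x^\alpha$. But $E_x$ is $\varepsilon-Q(w)$, whereas Eq. (9) of [2] omits $Q$. The stable modes can only occupy the region $Q<\varepsilon$, whose volume is proportional to $\varepsilon^{d/2}$. Since $T$ diverges at threshold, the nonlinear terms have to be controlled before this becomes a proof.

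For this we use a standard result on invariant manifolds [12,13]. Near the equilibrium there are coordinates $\zeta=(\xi,\eta,w)$, of any prescribed finite smoothness and tangent to the linear ones, in which the centre-stable and centre-unstable manifolds are $\xi=0$ and $\eta=0$, and their strong stable and strong unstable fibres are the sets $w=\mathrm{const}$. Orbits on one fibre approach each other, so $H$ is constant on it. The exact equations of motion and energy therefore read

$$\dot\xi=A(\zeta)\xi,\qquad\dot\eta=-B(\zeta)\eta,\qquad\dot w=f(w)+O(|\xi||\eta|),\qquad H-V_s=h(w)+\eta\cdot K(\zeta)\xi .\tag{9}$$

Here $A(0)=B(0)=K(0)=\Lambda$ and $h=Q+O(|w|^3)$, and the flow of $f$ conserves $h$. No non-resonance condition is needed.

Fix a small box $|\xi|,|\eta|,|w|\le\delta$. A passage is an orbit segment in the box that enters at $(\xi_0,u,w_0)$ with $|u|=\delta$ and leaves after a time $T$ with $\xi(T)=v$, $|v|=\delta$. We call it direct if it enters and leaves through the windows

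$$|u_\perp|\le\kappa u_1,\qquad|v_\perp|\le\kappa'v_1,\qquad\text{with}\quad\kappa\kappa'<\mu/\max_j\nu_j ,\tag{10}$$

where $\perp$ denotes the components $2,\dots,k$. For small $\delta$ the windows contain the symmetric separatrices. The flux of direct passages is

$$J(\varepsilon)=\int\rho\,g\,j_{\rm in}\,\delta(H-V_s-\varepsilon)\,dS(u)\,d\xi_0\,dw_0 .\tag{11}$$

The factor $j_{\rm in}$ is the Liouville density times the speed $|d|\eta|/dt|$ at the entrance, and $dS$ is the area element. As in [1,2], the cross section is taken to be proportional to $J$.

We assume that the incoming phase space density $\rho\ge0$ is continuous and positive on the symmetric separatrix. This includes the uniform density assumed in [2]. The weight $g\ge0$ at the exit has the same two properties. By (7) its support can be chosen so that every counted trajectory ionizes $N$-fold.

The evaluation of (11) takes four steps. The first locates the threshold. In the box $|\eta(t)|\le\delta e^{-\mu t/2}$ and $|\xi(t)|\le\delta e^{-\mu(T-t)/2}$, and (9) gives $\dot h=O(|w||\xi||\eta|)$. Hence, with constants $C,c>0$ independent of $\delta$,

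$$\sup_t|w|\le C\left(|w_0|+\delta^2Te^{-\mu T/2}\right),\qquad\int_0^T|\zeta|\,dt\le C(\delta+T|w_0|).\tag{12}$$

On the energy shell $|w_0|\le C(\sqrt{\max(\varepsilon,0)}+\delta e^{-\mu T/4})$. The integral in (12) is therefore $O(\delta)$ if $\varepsilon\le0$, and also if $0<\varepsilon\le\delta^4$ and $T\le\varepsilon^{-1/4}$.

Any solution of $\dot y=-(\Lambda+\mathcal N(t))y$ satisfies

$$e^{\mu t}y(t)=e^{-(\Lambda-\mu)t}y(0)-\int_0^te^{-(\Lambda-\mu)(t-t')}\mathcal N(t')\,e^{\mu t'}y(t')\,dt' ,\tag{13}$$

and $\|e^{-(\Lambda-\mu)t}\|\le1$. Applied to $y(t)=\xi(T-t)$, Gronwall's inequality gives $e^{\mu T}\xi_0=e^{-(\Lambda-\mu)T}v+O(\delta^2)$. For a direct passage and small $\delta$ it follows that

$$H-V_s-h(w_0)\ge e^{-\mu T}\left[(\mu-\kappa\kappa'\max_j\nu_j)\,u_1v_1-C\delta^3\right]\ge c\,\delta^2e^{-\mu T}.\tag{14}$$

Thus $J=0$ for $\varepsilon\le0$. For small positive $\varepsilon$, direct passages with $T\le\varepsilon^{-1/4}$ have $|w_0|\le C\sqrt\varepsilon$, and their duration diverges as $\varepsilon\to0$.

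Passages with $T>\varepsilon^{-1/4}$ are negligible. Since $\partial H/\partial\xi_1$ is bounded away from zero on the entrance window, the delta function in (11) eliminates the first component of $\xi_0$. The other $k-1$ components are at most $\delta e^{-\mu T/2}$, so these passages contribute $O(\exp(-\mu\varepsilon^{-1/4}/2))$.

The second step replaces $\xi_0$ by $(T,v)$ at fixed $u$ and $w_0$, in the manner of Shilnikov's boundary value problem [13]. Put $M(t)=\partial\xi(t)/\partial\xi_0$ and $\partial(\eta,w)/\partial\xi_0=P(t)M(t)$. Then $P(0)=0$, and $P$ obeys a Riccati equation. By (9), $\partial(\dot\eta,\dot w)/\partial\xi=O(|\eta|)$ and $\partial\dot\xi/\partial(\eta,w)=O(|\xi|)$, and the linearized flow of $w$ preserves $|w|$. This gives

$$\frac{d}{dt}\|P\|\le C|\eta|-(\mu-C\delta)\|P\|+C\delta\|P\|^2 ,$$

and hence $\|P\|\le C\delta e^{-\mu t/2}$. Consequently $M$ is invertible and

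$$\dot M=\tilde AM,\qquad\tilde A=\partial\dot\xi/\partial\xi+O(e^{-\mu T/2}).\tag{15}$$

By (12), an orbit with small $w_0$ and $\xi_0\neq0$ can leave the box only through $|\xi|=\delta$, which it crosses transversally. The map $\xi_0\mapsto(T,v)$ is thus a local diffeomorphism. It is proper, because $T\to\infty$ exactly when $\xi_0\to0$, and it is the identity at $T=0$. It is therefore a covering with one sheet, and

$$d\xi_0=\frac{d|\xi|/dt\,\big|_{t=T}}{\det M(T)}\,dT\,dS(v).\tag{16}$$

The third step is the limit $T\to\infty$ with $T|w_0|\to0$. Let $\eta^s(t)$ be the orbit on the stable manifold through $(0,u,0)$, and $\xi^u(t)$ the orbit on the unstable manifold through $(v,0,0)$. By (12) and dominated convergence, the first half of the passage converges in $L^1$ to $\eta^s$. The second half, traced backwards from the exit, converges in $L^1$ to $\xi^u$. These limits are uniform in $u$ and $v$, which range over compact spheres.

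Equation (13) shows that for integrable $\mathcal N$ the vector $e^{\mu t}y(t)$ tends to a multiple of the first unit vector $e_1$. It also shows that this vector depends continuously, uniformly in $t$, on $y(0)$ and on $\mathcal N\in L^1$. The amplitudes

$$a(u)=\lim_{t\to\infty}e^{\mu t}\eta^s_1(t),\qquad b(v)=\lim_{t\to\infty}e^{\mu t}\xi_1^u(-t)$$

therefore exist and are continuous. They equal $u_1+O(\delta^2)$ and $v_1+O(\delta^2)$, so they are positive on the windows. Halfway through the passage

$$e^{\mu T/2}\eta(T/2)\to a\,e_1,\qquad e^{\mu T/2}\xi(T/2)\to b\,e_1 .$$

By (13), $|\xi||\eta|=O(e^{-\mu T})$ throughout, so $h$ changes only by $O(T\sup|w|\,e^{-\mu T})=o(e^{-\mu T})$. Evaluating the energy at $T/2$ we find

$$H-V_s-h(w_0)=\mu e^{-\mu T}\,[\,a(u)b(v)+o(1)\,].\tag{17}$$

The delta function also requires the derivative of (17) at fixed $u$, $v$ and $w_0$. The vector $\chi(t)=M(t)\,\partial\xi_0/\partial T$ solves $\dot\chi=\tilde A\chi$ with $\chi(T)=-\dot\xi(T)$, so $|\chi(t)|\le Ce^{-\mu(T-t)}$. On the second half of the passage this equation tends to the variational equation along $\xi^u$, whose solution is $-\dot\xi^u$. Hence $e^{\mu T/2}\chi(T/2)\to-\mu b\,e_1$, and $\chi+\mu\xi=o(e^{-\mu T/2})$ at the midpoint.

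On the first half $\chi+\mu\xi$ obeys the same equation as $\xi$, with the source term $(\tilde A-A)\chi$, where $\tilde A-A=O(e^{-\mu T/4})$. Integrating back to $t=0$ gives $\chi(0)=-\mu\xi_0+o(e^{-\mu T})$. Since $\partial H/\partial T=u\cdot K\chi(0)+O(e^{-2\mu T})$, we obtain

$$\partial H/\partial T=-\mu^2e^{-\mu T}\,[\,a(u)b(v)+o(1)\,].\tag{18}$$

Finally, by Liouville's formula and (15), $\log\det M(T)-\mu(1+\alpha)T$ converges to $\Gamma_s(u)+\Gamma_u(v)$. These two terms are the integrals of $\mathrm{tr}(\partial\dot\xi/\partial\xi-\Lambda)$ along the half orbits $\eta^s$ and $\xi^u$. Define the positive measures

$$dm_{\rm in}=j_{\rm in}\,e^{-\Gamma_s}dS(u),\qquad dm_{\rm out}=(d|\xi|/dt)\,e^{-\Gamma_u}dS(v),$$

with the prefactors evaluated at $(0,u,0)$ and $(v,0,0)$. Then (16) becomes

$$j_{\rm in}\,dS(u)\,d\xi_0=[1+o(1)]\,e^{-\mu(1+\alpha)T}\,dm_{\rm in}\,dm_{\rm out}\,dT .\tag{19}$$

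The fourth step is the integration over $T$. Put $E_x=\varepsilon-h(w_0)$ and choose a large constant $T_0$. By (17) and (18), $H-V_s-h(w_0)$ is positive and strictly decreasing on $T_0\le T\le\varepsilon^{-1/4}$, and for small $\varepsilon$ it falls from above $\varepsilon$ to below $\varepsilon^2$. The energy condition has no root if $E_x\le0$, exactly one if $E_x\ge\varepsilon^2$, and at most one in the negligible layer between.

At the root $e^{-\mu T}=[1+o(1)]E_x/(\mu ab)$ and $|\partial H/\partial T|=[1+o(1)]\mu E_x$. The weights $\rho$ and $g$ tend to their values at $(0,u,0)$ and $(v,0,0)$. Inserting (19) in (11) we get

$$J(\varepsilon)=[1+o(1)]\,\mathcal A\,\mathcal B\int_{h<\varepsilon}\left(\frac{\varepsilon-h(w)}{\mu}\right)^{\alpha}dw,\tag{20}$$

where, with the integrals taken over the windows,

$$\mathcal A=\frac1\mu\int\frac{\rho\,dm_{\rm in}}{a^{1+\alpha}},\qquad\mathcal B=\frac1\mu\int\frac{g\,dm_{\rm out}}{b^{1+\alpha}} .$$

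After rescaling $w$ by $\sqrt\varepsilon$, the function $h$ may be replaced by $Q$. This yields the threshold law for the full dynamics as $\varepsilon\to0^+$,

$$\boxed{\,J(\varepsilon)=[1+o(1)]\;\frac{\mathcal A\,\mathcal B\,\mathcal Z}{\mu^{\alpha}}\;\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1+d/2)}\;\varepsilon^{\alpha+d/2}\,}\tag{21}$$

Here $\mathcal Z=\int e^{-Q}dw$ equals $\prod_i(2\pi/\omega_i)$, multiplied by $\sqrt{2\pi I}$ if $\ell$ is distributed. The nonlinear forces enter only through the positive constants $\mathcal A$ and $\mathcal B$.

For the rings considered above we have, in particular,

$$\sigma\propto\varepsilon^{\alpha+2N-1}\quad(\ell=0),\qquad\sigma\propto\varepsilon^{\alpha+2N-1/2}\quad(\ell\text{ distributed}).\tag{22}$$

The exponents do not depend on $F$ and are listed in Table I.

The derivation also gives the distributions behind the total flux. The exit points are distributed as $g\,b^{-1-\alpha}dm_{\rm out}$, whatever the source. The fraction $X=E_x/\varepsilon$ has a density proportional to $X^\alpha(1-X)^{d/2-1}$. For $Z=N=2$ and $\ell=0$ its mean is $0.43$, so the stable modes carry more than half of the excess energy, however small that energy is.

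Equation (20) shows where the earlier law applies. For $d=0$ the exponent is $\alpha$, which establishes the result of [5] beyond the harmonic approximation. A source concentrated on $h(w)\ll\varepsilon$ also gives $\varepsilon^\alpha$, but no fixed continuous density has this property as $\varepsilon\to0$. The contrast with the field-free problem is easy to understand. Wannier's ridge extends to infinity, where the transverse frequency vanishes, so that exciting the stable motion ultimately costs no energy. At the field-induced saddle the frequencies are finite.

In quantum mechanics the stable modes define discrete channels. We treat this case for $\ell=0$ and for the quadratic part of (8), the approximation used in [2]. In scaled variables with $F=1$ the effective Planck constant is $\hbar=F^{1/4}$, and we let $\hbar\to0$ at fixed $\varepsilon/\hbar\mu$. In the channel $n=(n_1,\dots,n_s)$ the unstable modes have the energy $\hbar\mu\Delta_n$, where

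$$\Delta_n=\frac{\varepsilon-\sum_i\hbar\omega_i(n_i+\frac12)}{\hbar\mu}.$$

Place incoherent point sources at $q'=(-L,y')$ and record the current at $q=(L',y)$, where $y$ stands for the fast unstable coordinates. In analogy to (10), we restrict $y$ and $y'$ to compact sets with $\sum_j\nu_j^2|y_jy_j'|\le\vartheta\mu^2LL'$ for some $\vartheta<1$. The outgoing Green function of the inverted oscillators at energy $\hbar\mu\Delta$ is

$$G=\frac{1}{i\hbar\,(2\pi i\hbar)^{k/2}}\int_0^\infty D(T)\,e^{i\mu\Delta T+i\Phi(T)/\hbar}\,dT,\tag{23}$$

with

$$D=\prod_j\left(\frac{\lambda_j}{\sinh\lambda_jT}\right)^{1/2},\qquad\Phi=\sum_j\frac{\lambda_j\left[(q_j^2+q_j'^2)\cosh\lambda_jT-2q_jq_j'\right]}{2\sinh\lambda_jT}.$$

The action has no stationary point, because

$$-\Phi'\ge\frac{\mu^2LL'}{\cosh\mu T-1}-\sum_{j\geq2}\frac{\nu_j^2|y_jy_j'|}{\cosh\nu_jT+1}\ge\frac{(1-\vartheta)\mu^2LL'}{\cosh\mu T-1}.\tag{24}$$

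Put $\gamma=\hbar/(2\mu LL')$ and $\tau=e^{-\mu T}/\gamma$, and split the integral smoothly at a large fixed value $\tau_0$.

For $\tau>\tau_0$ we integrate by parts $r$ times. Each derivative of $D$ or $\Phi'$ costs at most a factor $C(1+1/T)$, and by (24) each step gains a factor $C/\tau$ for $T\ge1$ and $C\hbar T$ for $T\le1$. This part of the integral is $O(\gamma^{(1+\alpha)/2}\tau_0^{(1+\alpha)/2-r})+O(\hbar^r)$.

For $\tau\le2\tau_0$ we have $[\Phi(T)-\Phi(\infty)]/\hbar\to\tau$, since $\nu_j>\mu$, and $D\simeq\prod_j(2\lambda_j)^{1/2}(\gamma\tau)^{(1+\alpha)/2}$. Letting first $\hbar\to0$ and then $\tau_0\to\infty$ leaves the integral

$$\int_0^\infty\tau^{p-1}e^{i\tau}d\tau=\Gamma(p)\,e^{i\pi p/2},\qquad p=\tfrac12(1+\alpha)-i\Delta .$$

We obtain

$$\hbar^2\mu^2LL'\,|G|^2=[1+o(1)]\,\gamma^\alpha\prod_{j\ge2}\frac{\nu_j}{\pi\hbar}\;\Theta_\alpha(\Delta),\qquad\Theta_\alpha(\Delta)=\frac{e^{\pi\Delta}}{2\pi}\left|\Gamma\!\left(\frac{1+\alpha}2+i\Delta\right)\right|^2 .\tag{25}$$

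For $\Delta\le-1$ the modulus of the total phase derivative is $|\Phi'|/\hbar+\mu|\Delta|$. The same partial integrations, without the splitting, then bound the integral by $\gamma^{(1+\alpha)/2}$ times any inverse power of $|\Delta|$. The limit may therefore be taken inside the sum over channels.

The Gamma function in (25) is known from the semiclassical theory of a potential maximum [9,10], and $\Theta_0=1/(1+e^{-2\pi\Delta})$ is Kemble's transmission probability [14]. It remains to assemble the channels.

An $x$-derivative of (23) brings down $i\mu L'/\hbar$ to leading order, so the current is $\mu L'|G|^2$. A source of intensity $\hbar^2\mu L$ feeds unit current into each transverse state, and each state occupies the volume $(2\pi\hbar)^{k-1+s}$. With bounded channel populations $\rho_n$ the quantum threshold law is thus

$$J_{\rm qm}(\varepsilon)=[1+o(1)]\;\mathcal A\,\mathcal B\,(2\pi\hbar)^s\,\hbar^\alpha\sum_n\rho_n\,\Theta_\alpha(\Delta_n).\tag{26}$$

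The constant $\mathcal A\mathcal B=(2\mu LL')^{-\alpha}\prod_j(2\nu_j)\int\rho\,dy'\int g\,dy$ is the classical one for the quadratic Hamiltonian. For two electrons of definite total spin, exchange symmetry retains at this order only the channels with $n_2+n_3$ even (singlet) or odd (triplet).

Stirling's series gives

$$\Theta_\alpha(\Delta)=\Delta^\alpha\left[1+\frac{\alpha(\alpha^2-1)}{24\Delta^2}+O(\Delta^{-4})\right]\quad(\Delta\to\infty),\tag{27}$$

and below a channel threshold $\Theta_\alpha(-\Delta)=e^{-2\pi\Delta}\Theta_\alpha(\Delta)$. A single channel therefore follows the law of [2], shifted by its vibrational energy and rounded by tunneling. For $\rho_n=1$ and large $\varepsilon/\hbar\mu$, (26) is a Riemann sum for (20) and reproduces (21), including the prefactor.

For two electrons and $Z\ge1$, where $1<\alpha<2$, we can also give the leading correction. We apply to each stable mode the Euler–Maclaurin formula

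$$\sum_{n\ge0}\varphi\big(\Delta-\beta(n+\tfrac12)\big)=\frac1\beta\int_{-\infty}^\Delta\varphi-\frac \beta{24}\varphi'(\Delta)+O\!\left(\int_{-\infty}^\Delta|\varphi^{(4)}|\right),$$

with $\beta=\omega_i/\mu$. The remainder of the first sum is bounded and decays exponentially for negative arguments, and all remainders together are $O(\Delta^2)$. By (5), $\sum_i\omega_i^2=\mu^2+\nu^2$. With (27) and $\Delta=\varepsilon/\hbar\mu$ we find

$$\sum_n\Theta_\alpha(\Delta_n)=\frac{\mu^3}{\omega_1\omega_2\omega_3}\,\frac{\Delta^{\alpha+3}}{(\alpha+1)(\alpha+2)(\alpha+3)}\left[1-\frac{\alpha(\alpha-1)(\alpha+2)(\alpha+3)}{24\Delta^2}+O(\Delta^{-1-\alpha})\right].\tag{28}$$

Tunneling and zero-point motion nearly cancel: for $Z=2$ the correction is $-0.22/\Delta^2$.

This bears on experiments. It was suggested in [2] that weak fields would expose the power $\varepsilon^\alpha$ by shrinking the tunneling interval $\hbar\mu$. The channel spacings, however, shrink at the same rate. For $Z=2$ they are $1.26$, $0.69$ and $0.77$ times $\hbar\mu$ at every field strength. Unless the source selects a few channels, the exponent in the range $\hbar\mu\ll\varepsilon\ll|V_s|$ is $\alpha+3$. For helium at 30 kV/cm the two ends of this range are 4 meV and 0.3 eV.

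The scope of these results should be kept in mind. Like [2], they concern direct passages and leave out sequential ionization. Whether a given excitation process produces a continuous density at the entrance is a question about the dynamics near the nucleus, which we have not addressed. Saddles with an unstable mode slower than the reaction coordinate are not covered. The classical law (21) is proved for the full Hamiltonian (1), whereas the quantum law (26) is derived for its quadratic part only.

In summary, the flux for simultaneous escape over the field-induced saddle has the exact classical asymptotics (21). The unstable modes supply the exponent $\alpha$, and every stable mode adds one. For helium with $\ell=0$ the exponent is 4.292, and (26) continues the law into the tunneling region. A trajectory calculation in three dimensions could test both the exponent and the predicted sharing of the excess energy.

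**Table I.** Threshold exponents for the ring saddles. The values of $\alpha$ follow from (3) and agree with [2,3]. The last two columns are the exponents (22).

| $N$ | $Z$ | $s$ | $\alpha$ (single channel) | $\ell=0$ | $\ell$ distributed |
|---|---|---|---|---|---|
| 2 | 1 | 3 | 1.351 | 4.351 | 4.851 |
| 2 | 2 | 3 | 1.292 | 4.292 | 4.792 |
| 2 | 3 | 3 | 1.273 | 4.273 | 4.773 |
| 3 | 3 | 5 | 2.623 | 7.623 | 8.123 |
| 4 | 4 | 7 | 4.097 | 11.097 | 11.597 |
| 5 | 5 | 9 | 5.734 | 14.734 | 15.234 |
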